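\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}

\title{Inverse spectral problems for Dirac and Schr\"odinger operators
with summable potentials\\ on graphs with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

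\begin{abstract}
We study Dirac and Schr\"odinger operators with summable potentials on a
compact metric graph with any number of cycles. The data are the
Weyl--Titchmarsh matrices at the boundary of the graph, or at one vertex if
there is no boundary, for varying magnetic fluxes. Under one explicit
restriction on the edge lengths, which is void for $3$-edge-connected graphs,
we find a necessary and sufficient condition for these data to determine the
potential. We also prove a Borg-type theorem that uses eigenvalues only: on a
loopless graph with at least three vertices, all of degree at least three,
the periodic and antiperiodic spectra single out a generic potential among
all summable ones. For $3$-connected graphs the magnetic spectra determine
the metric graph as well.
\end{abstract}

\section{Introduction}

This paper is concerned with the recovery of a summable potential on a metric
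graph with arbitrarily many cycles. We ask two questions. Is the potential
determined by measurements at the boundary, if the magnetic fluxes through
the cycles can be varied? Is it determined by eigenvalues alone?

On an interval the inverse problem for Dirac operators with summable
potentials was solved by S.~Albeverio, R.~Hryniv and Ya.~Mykytyuk \cite{AHM}
in the scalar case and by D.~Puyda \cite{Puyda} in the matrix case. The
application named in \cite{Puyda} is to quantum graphs, which can be viewed
as matrix problems with diagonal potentials. In that reduction, however, the
norming matrices represent measurements at both ends of every edge. The
difficulty specific to graphs is that the interior vertices are not
accessible.

For trees this difficulty was overcome by M.~Belishev \cite{Bel}, B.~M.~Brown
and R.~Weikard \cite{BW}, V.~Yurko \cite{Y1}, and S.~Avdonin and P.~Kurasov
\cite{AK}. In the presence of cycles the boundary data are in general
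insufficient. Yurko \cite{Y2} treated general compact graphs by adding
spectra of problems with altered matching conditions on the cycles. Kurasov
proposed instead to leave the graph intact and to vary the magnetic fluxes.
He solved the resulting problem for graphs with one cycle under a
non-resonance condition \cite{K1,K2}. His magnetic boundary control method
\cite{K3}, which is the closest earlier work, handles several cycles by
opening vertices one after another. It requires genericity assumptions and a
contact set that is large enough in relation to the geometry of the graph.
As for eigenvalues alone, the known results concern mainly the geometry at
zero potential. B.~Gutkin and U.~Smilansky \cite{GS} recovered graphs with
rationally independent lengths, and R.~Rueckriemen \cite{Rue} recovered planar
$3$-connected graphs from the spectra for all fluxes.

We give a uniqueness criterion that is necessary and sufficient. It applies
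to all summable potentials and to graphs of any topology, and it needs no
measurements except at the leaves. We then show that generically the
eigenvalues suffice. This is in contrast with the circle, where the periodic
and antiperiodic spectra leave an infinite-dimensional torus of potentials
undetermined \cite{MT}. To our knowledge, neither result was known for general
graphs, even for smooth potentials.

The method does not proceed from the boundary inwards. Far from the spectrum
the logarithm of the characteristic function is a sum over closed walks, and
the fluxes sort these walks by homology. We prove that the shortest walks in
the various classes determine one meromorphic function for each edge, exactly
and not only asymptotically. The Herglotz property splits these functions
into edge and vertex factors. The remaining step is a finite-dimensional
problem for the norming constants, after which the theory on an interval
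applies. Some ingredients have precedents. Minimal lengths in homology classes
are used in \cite{Rue}. The recovery of edge weights from sums over cycles of
a $3$-edge-connected graph occurs in network tomography \cite{GR}, and the
passage from homology to the graph follows the Torelli theorem of \cite{CV}.

The rest of this section fixes the notation and states the theorems.
Section~2 collects the facts about one edge and introduces the vertex matrix.
Section~3 studies the dependence of the data on the fluxes and on the
potential, and Section~4 solves the inverse problems. The combinatorial part
of the argument is in Appendix~\ref{AppWalks}.

\subsection{Setting of the problem}

Let $\Gamma$ be a finite connected graph with vertex set $V$ and edge set
$E\ne\emptyset$. Loops and multiple edges are allowed, and a loop adds two to
the degree of its vertex. An edge $e$ is identified with $[0,l_e]$ and runs
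from a vertex $e^-$ to a vertex $e^+$. We write $\beta:=|E|-|V|+1$.

A \emph{cycle} is a closed path without repeated edges or vertices; loops and
pairs of parallel edges are cycles. A \emph{bridge} is an edge that lies on no
cycle. Two edges other than bridges are \emph{in series} if they lie on
exactly the same cycles. For distinct edges this means that their removal
disconnects $\Gamma$. The equivalence classes of this relation are the
\emph{series classes}. Our only restriction on the lengths is
\begin{itemize}
\item[$(L)$] \emph{no series class consists of exactly two edges of equal
length.}
\end{itemize}

We treat two cases together. In the \emph{Dirac case} the potential
$q=q_1+\i q_2$ is complex-valued, and on each edge we consider the system
\begin{equation}\label{Dirac}
-w'-q_1u+q_2w=\lambda u,\qquad u'+q_2u+q_1w=\lambda w .
\end{equation}
The substitution $y_{1,2}=(w\pm\i u)/\sqrt2$ turns it into the system of
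\cite{Puyda} with $r=1$, and the boundary condition $y_1=y_2$ used there
becomes $u=0$. In the \emph{Schr\"odinger case} $q$ is real-valued, and
\begin{equation}\label{Schr}
-w'+qu=\lambda u,\qquad u'=w .
\end{equation}
In each case $\mathfrak Q$ is the space of such potentials in $L_1(\Gamma)$.
When the direction of an edge is reversed, $w$ changes sign and $q_e(x)$ is
replaced by $\overline{q_e(l_e-x)}$.

A magnetic field is described by a point $z=(z_e)$ of the torus $\T^E$, where
$\T$ is the unit circle. A function $(u,w)$ on $\Gamma$ has \emph{vertex
values} $f\in\C^V$ if
$$
u_e(0)=f_{e^-},\qquad u_e(l_e)=z_ef_{e^+},\qquad e\in E .
$$
Its \emph{current} at a vertex $v$ is
$$
J_v:=\sum_{e^-=v}w_e(0)-\sum_{e^+=v}z_e^{-1}w_e(l_e).
$$
We denote by $T_{q,z}$ the self-adjoint operator generated by (\ref{Dirac}) or
(\ref{Schr}) on functions that have vertex values and zero currents; see
\cite{BK}. Its spectrum $\sigma(T_{q,z})$ is discrete and is always counted
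with multiplicities. It depends only on the \emph{fluxes}
$z^h:=\prod_ez_e^{h_e}$, $h\in H_1(\Gamma;\Z)\subset\Z^E$. The points
$z\in\{\pm1\}^E$ therefore give at most $2^\beta$ spectra, which we call
\emph{periodic and antiperiodic}.

Let $B\subset V$ be non-empty and let $\lambda\notin\R$. There is a unique
solution with prescribed vertex values on $B$ and zero currents outside $B$.
The matrix $m^B_{q,z}(\lambda)$ that sends these values to the currents on $B$
is the \emph{Weyl--Titchmarsh matrix}.

Finally, write the transfer matrix of an edge as
$$
\binom{u_e(l_e)}{w_e(l_e)}
=\begin{pmatrix}c_e^-(\lambda)&s_e(\lambda)\\ \ast&c_e^+(\lambda)\end{pmatrix}
\binom{u_e(0)}{w_e(0)},
$$
and set
$$
m_e^\pm:=-\frac{c_e^\pm}{s_e},\qquad
d_v:=\sum_{e^-=v}m_e^-+\sum_{e^+=v}m_e^+ .
$$
The zeros of $s_e$ are the Dirichlet eigenvalues of the edge $e$. At such a
zero $\mu$ we put $\kappa_e(\mu):=\log|c_e^+(\mu)|$. Objects related to a second
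potential $\tilde q$ carry a tilde.

\subsection{Main results}

The first theorem says that the boundary data contain as much information as
measurements at all vertices. A vertex of degree two can be erased by merging
its edges, so in essence $B$ is only required to contain the leaves.

\begin{theorem}\label{Th1}
Assume $(L)$, and let $B\ne\emptyset$ contain all vertices of degree less than
three. For $q,\tilde q\in\mathfrak Q$ the following are equivalent:
\begin{itemize}
\item[(i)] $m^B_{q,z}=m^B_{\tilde q,z}$ for all $z\in\T^E$;
\item[(ii)] $s_e=\tilde s_e$ for all $e\in E$, and $d_v=\tilde d_v$ for all
$v\in V$.
\end{itemize}
\end{theorem}

\begin{definition}
A cycle $C$ is \emph{resonant} at $\mu\in\R$ if $s_e(\mu)=0$ for all $e\in C$.
It is \emph{balanced} at $\mu$ if, in addition,
$\sum_{e\in C}\pm\kappa_e(\mu)=0$, where the sign shows whether $C$ runs along
$e$ or against it.
\end{definition}

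\begin{theorem}\label{Th2}
Let $\Gamma$ and $B$ be as in Theorem~\ref{Th1}, and let $q\in\mathfrak Q$. The
matrices $m^B_{q,z}$, $z\in\T^E$, determine $q$ within $\mathfrak Q$ if and
only if every cycle that is resonant at a point $\mu$ is balanced at $\mu$.
\end{theorem}

\begin{corollary}\label{Cor}
The criterion of Theorem~\ref{Th2} holds if $q_e(x)=\overline{q_e(l_e-x)}$ on
every edge, and in particular for $q=0$. If $\Gamma$ has no loops, then it holds
on a set that contains a dense $G_\delta$ subset of $\mathfrak Q$.
\end{corollary}

Thus on a graph without leaves and loops that satisfies $(L)$, the scalar
Weyl--Titchmarsh functions at a single vertex determine a generic potential
everywhere. We turn to data that consist of eigenvalues only.

\begin{definition}
A potential is \emph{non-resonant} if
\begin{itemize}
\item[$(N_1)$] no real number is a zero of two of the functions $s_e$, $e\in E$,
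and $d_v$, $v\in V$;
\item[$(N_2)$] $s_e^2d_{e^-}d_{e^+}\ne1$ at the zeros of $s_{e'}$ whenever the
edges $e$ and $e'$ have no common vertex.
\end{itemize}
\end{definition}

\begin{theorem}\label{Th3}
Let $\Gamma$ satisfy $(L)$ and have no loops and at least three vertices, all
of degree at least three. Then the non-resonant potentials form a dense
$G_\delta$ subset of $\mathfrak Q$. If $q$ is non-resonant,
$\tilde q\in\mathfrak Q$ is arbitrary, and
$$
\sigma(T_{q,z})=\sigma(T_{\tilde q,z})\qquad\text{for all }z\in\{\pm1\}^E,
$$
then $\tilde q=q$.
\end{theorem}

Condition $(N_2)$ is used only when $|V|=4$. For $3$-connected graphs the
geometry need not be known in advance.

\begin{theorem}\label{Th4}
Let $\Gamma$ be simple and $3$-connected, and let $q$ be non-resonant. Let
$\tilde q$ be a summable potential on a compact connected metric graph
$\tilde\Gamma$ whose degrees are at least three. Suppose that there is an
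isomorphism $\iota:H_1(\Gamma;\Z)\to H_1(\tilde\Gamma;\Z)$ such that
$\sigma(T_{q,z})=\sigma(T_{\tilde q,\tilde z})$ whenever
$z^h=\tilde z^{\iota h}$ for all $h$. Then an isometry of $\Gamma$ onto
$\tilde\Gamma$ carries $q$ to $\tilde q$.
\end{theorem}

The number of measurements can be made linear in the size of the graph.

\begin{theorem}\label{Th5}
In Theorems~\ref{Th1} and \ref{Th2} the torus $\T^E$ can be replaced by almost
any set of $2|V|+2|E|+1$ of its points. In Theorem~\ref{Th3} the set
$\{\pm1\}^E$ can be replaced by almost any set of $2|E|+3$ points of $\T^E$. The
exceptional null sets do not depend on the potentials.
\end{theorem}

The proof of Theorem~\ref{Th2} recovers the potential along the chain
$$
(m^B_{q,z})_z\ \longrightarrow\ (s_e^2d_{e^-}d_{e^+})_e\ \longrightarrow\
(s_e,d_v)_{e,v}\ \longrightarrow\ (m_e^-)_e\ \longrightarrow\ q .
$$
The first arrow is the main one. The last is the inverse problem on an
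interval, which in the Dirac case is solved by the Krein equation
\cite[Theorem~1.4]{Puyda}.

\begin{remark}
None of the geometric assumptions can simply be dropped. Suppose that two
parallel edges of equal length disconnect $\Gamma$ and that $B$ lies on one
side of them. Then exchanging their potentials preserves the data. The same is
true for two pendant edges of equal length at one vertex whose leaves are not
in $B$. Reflecting the potential on a loop preserves all the spectra, and so
does reflecting it on all edges of a loopless graph with two vertices.
\end{remark}

\begin{remark}
We do not describe the range of the data, and we make no claim about
stability. The problem with a single fixed flux is not solved here.
\end{remark}

\section{Preliminary results}

\subsection{The Weyl--Titchmarsh functions of an edge}

We shall let $\lambda$ tend to infinity along \emph{the ray} $\lambda(\tau)$,
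$\tau\to+\infty$, where
$$
\lambda(\tau):=\i\tau,\ \ \omega:=\i\quad\text{(Dirac)},\qquad
\lambda(\tau):=-\tau^2,\ \ \omega:=-\tau\quad\text{(Schr\"odinger)}.
$$
The next lemma lists the known facts that we need. The index $e$ is omitted,
and a dot denotes the derivative in $\lambda$.

\begin{lemma}\label{Edge}
Let $q$ be a summable potential on $[0,l]$.
\begin{itemize}
\item[(i)] The functions $s$ and $c^\pm$ are real entire functions of
exponential type, and $m^\pm$ are Herglotz functions. The zeros of $s$ are
real, simple and unbounded above; in the Dirac case they are also unbounded
below. At a zero $\mu$ we have $c^-c^+=1$ and
$$
\alpha^\pm(\mu):=-\res_\mu m^\pm=\e^{\pm\kappa(\mu)}/|\dot s(\mu)| .
$$
\item[(ii)] Along the ray, $m^\pm=\omega+o(1)$ and
$s=-(2\omega)^{-1}\e^{\tau l}(1+o(1))$.
\item[(iii)] The zeros of $s$ and the norming constants $\alpha^-$ determine
$q$.
\item[(iv)] If one of the numbers $\alpha^-(\mu)$ is replaced by any positive
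number and all the other data in (iii) are kept, then the new data again belong
to a summable potential.
\end{itemize}
\end{lemma}

\begin{proof}
Reversal of the edge keeps $s$ and exchanges $c^-$ and $c^+$, and the transfer
matrix has determinant one. So it is enough to consider $s$ and $m^-$.

In the Dirac case we rescale to $l=1$ and use \cite{Puyda} with $r=1$. Parts
(i) and (ii) follow from Lemma~2.1, Theorem~2.1 and Remark~3.1 there, and (iii)
is Theorem~1.2. Theorem~1.1 there characterizes the data by four conditions:
the asymptotics of the eigenvalues and norming constants, a count of the
eigenvalues, the completeness of the corresponding exponentials, and the
summability on $(-1,1)$ of the Fourier transform of the difference between the
spectral measure and the free one. A change of one norming constant preserves
all four, which gives (iv).

In the Schr\"odinger case (i)--(iii) are classical \cite{Mar}. For (iv), let
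$\varphi$ be the eigenfunction at $\mu$ with $\varphi'(0)=1$. Double commutation
\cite{GT} shows that the potential
$q-2\bigl(\log(1+\varepsilon\int_0^x\varphi^2)\bigr)''$, where
$\varepsilon>-\alpha^-(\mu)$, has the same data except that $\alpha^-(\mu)$ is
increased by $\varepsilon$.
\end{proof}

It follows that $d_v$ is a meromorphic Herglotz function whose poles are exactly
the zeros of the functions $s_e$ with $e$ incident to $v$. Along the real axis
it passes from negative to positive values at each zero, and from positive to
negative values at each pole. All its zeros and poles are simple.

\begin{lemma}\label{Unique}
Two functions whose quotient tends to $1$ along the ray coincide in each of the
following cases:
\begin{itemize}
\item[(i)] they are entire of exponential type and have the same zeros;
\item[(ii)] they are real meromorphic Herglotz functions and have the same sign
almost everywhere on $\R$.
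\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the quotient has the form $\e^{a\lambda+b}$. In case (ii) the
arguments of the two functions are bounded harmonic functions in the upper
half-plane with the same boundary values, so the quotient is constant.
\end{proof}

\subsection{The vertex matrix and the characteristic function}

If $s_e(\lambda)\ne0$, then every solution on $e$ satisfies
$$
w_e(0)=m_e^-u_e(0)+\frac{u_e(l_e)}{s_e},\qquad
-w_e(l_e)=m_e^+u_e(l_e)+\frac{u_e(0)}{s_e}.
$$
Hence the currents and the vertex values are related by $J=M_z(\lambda)f$, where
\begin{equation}\label{M}
M_z:=\diag(d_v)+\sum_{e\in E}\frac1{s_e}
\bigl(z_eI_{e^-e^+}+z_e^{-1}I_{e^+e^-}\bigr)
\end{equation}
and $I_{vv'}$ are the matrix units. The matrix $m^B_{q,z}$ is the Schur
complement of $M_z$ onto $B$. In other words, $(m^B_{q,z})^{-1}$ is the
$B\times B$ block of $M_z^{-1}$.

Write the vertex conditions as a linear system for the unknowns $f_v$ and
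$w_e(0)$. Its coefficients are entire, and elimination of the $w_e(0)$ shows
that its determinant equals
$$
\Phi_z:=\det M_z\prod_{e\in E}s_e .
$$
Thus $\Phi_z$ is the characteristic determinant of a self-adjoint boundary value
problem. It is entire of exponential type, and its zeros are the eigenvalues of
$T_{q,z}$ with their multiplicities. Transposition of (\ref{M}) gives
$\Phi_{1/z}=\Phi_z$.

For $\lambda=\lambda(\tau)$ with large $\tau$ we introduce the \emph{weights}
$$
t_e:=-\frac1{\omega s_e}\Bigl(\frac{d_{e^-}}{\omega}\Bigr)^{-1/2}
\Bigl(\frac{d_{e^+}}{\omega}\Bigr)^{-1/2},
$$
with the principal branch of the root. By Lemma~\ref{Edge}(ii),
\begin{equation}\label{weights}
t_e^{-2}=s_e^2d_{e^-}d_{e^+},\qquad t_e=\e^{-\tau l_e+y_e(\tau)},\qquad
y_e(\tau)\to y_e^0:=\log\frac2{\sqrt{\deg e^-\deg e^+}} .
\end{equation}
The limit $y^0$ is real and does not depend on the potential. Put
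$$
A(t,z):=\sum_{e\in E}t_e\bigl(z_eI_{e^-e^+}+z_e^{-1}I_{e^+e^-}\bigr).
$$
For $U\subset V$ let $P_U(t,z)$ be the principal minor of $I-A(t,z)$ with index
set $U$, and let $P:=P_V$. Since $M_z=\omega D^{1/2}(I-A)D^{1/2}$ with
$D:=\diag(d_v/\omega)$, we have
\begin{equation}\label{factor}
\Phi_z=\Pi\,P(t,z),\qquad \Pi:=\prod_es_e\prod_vd_v,\qquad
(M_z^{-1})_{bb}=\frac{P_{V\setminus\{b\}}(t,z)}{d_b\,P(t,z)} .
\end{equation}

\section{Direct spectral problem}

\subsection{Expansion over closed walks}

A \emph{closed walk} $\gamma$ has a marked starting point and consists of
$|\gamma|\ge1$ steps, each of which traverses an edge in one of its two
directions. Let $\nu_e(\gamma)$ be the number of traversals of $e$. Let
$[\gamma]\in H_1(\Gamma;\Z)$ be the homology class of $\gamma$, and let
$l(\gamma):=\langle\nu(\gamma),l\rangle$ be its length. For small $t$ and
$z\in\T^E$,
\begin{equation}\label{log}
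-\log P(t,z)=\sum_{n\ge1}\frac{\operatorname{tr}A^n}n
=\sum_\gamma\frac{t^{\nu(\gamma)}z^{[\gamma]}}{|\gamma|}.
\end{equation}
For a non-empty set $\mathcal W$ of closed walks we put
$$
F_{\mathcal W}(t):=\sum_{\gamma\in\mathcal W}\frac{t^{\nu(\gamma)}}{|\gamma|},
\qquad
L_{\mathcal W}:=\min_{\gamma\in\mathcal W}l(\gamma),\qquad
G_{\mathcal W}(y):=\sum_{\substack{\gamma\in\mathcal W\\
l(\gamma)=L_{\mathcal W}}}\frac{\e^{\langle\nu(\gamma),y\rangle}}{|\gamma|}.
$$

\begin{lemma}\label{Limit}
As $\tau\to+\infty$, the functions
$y\mapsto\e^{\tau L_{\mathcal W}}F_{\mathcal W}(\e^{-\tau l+y})$ converge to
$G_{\mathcal W}$ locally uniformly in $\C^E$, together with their derivatives.
\end{lemma}

\begin{proof}
Let $\max_e|y_e|\le R$ and $\tau\ge\tau_1$. The term that corresponds to
$\gamma$ is at most $\e^{-\tau_1(l(\gamma)-L_{\mathcal W})+R|\gamma|}$ in
modulus. There are at most $(2|E|)^n$ walks with $n$ steps, and
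$l(\gamma)\ge|\gamma|\min_el_e$. So these bounds are summable if $\tau_1$ is
large, and dominated convergence applies. The derivatives converge because the
functions are holomorphic.
\end{proof}

\subsection{Absence of cancellations}

An eigenvalue may be invisible from a given vertex for a particular flux. The
next lemma shows that no factor of $P$ is invisible for all fluxes. Let
$\mathcal R:=\C[z_e^{\pm1}:e\in E]$. This is a unique factorization domain whose
units are the non-zero multiples of monomials.

\begin{lemma}\label{Coprime}
If all the numbers $t_e$ are non-zero and small enough, then for every $b\in V$
the elements $P(t,\cdot)$ and $P_{V\setminus\{b\}}(t,\cdot)$ of $\mathcal R$ are
coprime.
\end{lemma}

\begin{proof}
We first show that each $P_U$ is square-free. As a function of one variable
$z_e$ it has the form $a_{-1}z_e^{-1}+a_0+a_1z_e$. When the other variables are
equal to $1$, the coefficient $a_0$ is close to $1$ and $a_{\pm1}$ are close to
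$0$. Hence the discriminant $a_0^2-4a_1a_{-1}$ is not identically zero. A
repeated prime factor would depend essentially on some $z_e$ and would make the
corresponding discriminant vanish.

Suppose that a prime $\pi$ divides both $P$ and $P_{V\setminus\{b\}}$. Let
$\mathbb K$ be the fraction field of $\mathcal R/(\pi)$. Since $\pi$ is a simple
factor of $P$, the Smith form over the local ring at $\pi$ shows that $I-A$ has
corank one over $\mathbb K$. Thus $\adj(I-A)=fg^\top$, where $f$ and $g$ are
non-zero right and left null vectors. We have $f_bg_b=P_{V\setminus\{b\}}=0$ in
$\mathbb K$. The matrix $A^\top$ has the same form as $A$, so we may assume that
$f_b=0$.

Let $U\ne V$ be the support of $f$. Then $f|_U$ is a null vector of the
$U\times U$ block of $I-A$, and so $\pi$ divides $P_U$. Hence, up to a unit,
$\pi$ involves only the variables of the edges with both ends in $U$. These
variables generate a subfield $\mathbb K_0$ of $\mathbb K$, over which the
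remaining variables are algebraically independent. Since $P_U$ is square-free,
the block has corank one. After multiplying $f$ by a scalar we may therefore
assume that its entries lie in $\mathbb K_0$.

As $\Gamma$ is connected, some vertex $v\notin U$ is adjacent to $U$. The row $v$
of the equation $(I-A)f=0$ reads $\sum t_ez_e^{\pm1}f_{v'}=0$, where the sum is
over the edges $e$ that join $v$ to vertices $v'\in U$. All the coefficients
$t_ef_{v'}$ are non-zero, which contradicts the algebraic independence.
\end{proof}

\subsection{Non-resonant potentials}

\begin{lemma}\label{Generic}
The potentials for which no two functions $s_e$ have a common zero form a dense
$G_\delta$ set. If $\Gamma$ has no loops and $|V|\ge3$, then the same is true of
the non-resonant potentials.
\end{lemma}

\begin{proof}
Let $Y_e(\mu)$ be the transfer matrix of $e$ at a real point $\mu$, and let
$\xi,\eta\in\R^2$ be non-zero. The derivative of $\xi^\top Y_e(\mu)\eta$ in the
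direction $\delta q_e$ is, up to sign,
$$
\int_0^{l_e}u_1u_2\,\delta q_e\,dx\qquad\text{or}\qquad
\operatorname{Re}\int_0^{l_e}(w_1+\i u_1)(w_2+\i u_2)\,\overline{\delta q_e}\,dx
$$
in the Schr\"odinger and Dirac cases respectively. Here $(u_j,w_j)$ are
non-trivial real solutions. This derivative is a non-zero functional, so the
condition
\begin{equation}\label{nonzero}
\xi^\top Y_e(\mu)\eta\ne0
\end{equation}
holds for an open dense set of potentials $q_e$.

Fix $n$. We impose the required conditions for $\lambda\in[-n,n]$ one at a time,
in the order below. By compactness, each of them is an open condition once the
preceding ones hold. Each can be achieved by a small change of one $q_e$, because
it has the form (\ref{nonzero}) at finitely many points $\mu$ that do not depend
on $q_e$.
\begin{itemize}
\item[(a)] $s_e\ne0$ at the zeros of $s_{e'}$, $e'\ne e$.
\item[(b)] $s_e\ne0$ at the zeros of $d_v$. This is automatic if $e$ is incident
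to $v$; otherwise $d_v$ does not depend on $q_e$.
\item[(c)] $d_v$ and $d_{v'}$ have no common zero. Since $|V|\ge3$, we may
assume that some edge $e$ is incident to $v$ and not to $v'$. At a zero of
$d_{v'}$ all the $s$-functions are non-zero by (b), and
$s_ed_v=-c_e^\pm+ks_e$ with $k$ independent of $q_e$. This has the form
$\xi^\top Y_e\eta$.
\item[(d)] $s_e\ne0$ at the points where $s_{e'}^2d_{e'^-}d_{e'^+}=1$, for $e$
and $e'$ without a common vertex. The last function does not depend on $q_e$,
and it is not constant by (\ref{weights}).
\end{itemize}
It remains to intersect over $n$. The first assertion uses only (a).
\end{proof}

\section{Inverse spectral problem}

\subsection{Recovery of the weights}

\begin{proposition}\label{Weights}
Assume $(L)$, and let all degrees be at least three. Let $t$ and $\tilde t$ be
the weights of $q$ and $\tilde q$. Suppose that for all large $\tau$ the quotient
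$P(t,z)/P(\tilde t,z)$ does not depend on $z\in\{\pm1\}^E$. Then $t=\tilde t$ for
all large $\tau$. Consequently,
\begin{equation}\label{edgeinv}
s_e^2d_{e^-}d_{e^+}\equiv\tilde s_e^2\tilde d_{e^-}\tilde d_{e^+},\qquad e\in E.
\end{equation}
\end{proposition}

\begin{proof}
Call a set $S\subset E$ \emph{even} if every vertex has even degree in $S$. For
a non-empty even set $S$, let $\mathcal W(S)$ be the set of closed walks
$\gamma$ for which $\nu_e(\gamma)$ is odd exactly when $e\in S$. It is non-empty
because $\Gamma$ is connected.

For $z\in\{\pm1\}^E$ and $\gamma\in\mathcal W(S)$ we have
$z^{[\gamma]}=\prod_{e\in S}z_e$. Different sets $S$ give different characters of
$\{\pm1\}^E$. The series (\ref{log}) is small for large $\tau$, so the difference
of these series for $t$ and $\tilde t$ does not depend on $z$. Therefore
\begin{equation}\label{FS}
F_{\mathcal W(S)}(t)=F_{\mathcal W(S)}(\tilde t)\qquad
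\text{for all non-empty even }S .
\end{equation}

Suppose that $y(\tau)\ne\tilde y(\tau)$ for a sequence of values
$\tau\to\infty$. Passing to a subsequence, we may assume that
$(y-\tilde y)/|y-\tilde y|$ tends to a unit vector $\delta\in\C^E$. Both $y$ and
$\tilde y$ tend to $y^0$. Write the difference of the two sides of (\ref{FS}) as
the integral of the derivative along the segment from $\tilde y$ to $y$, and
multiply it by $\e^{\tau L_{\mathcal W(S)}}/|y-\tilde y|$. In the limit
Lemma~\ref{Limit} gives
$$
\sum_{\substack{\gamma\in\mathcal W(S)\\ l(\gamma)=L_{\mathcal W(S)}}}
\frac{\e^{\langle\nu(\gamma),y^0\rangle}}{|\gamma|}\,
\langle\nu(\gamma),\delta\rangle=0 .
$$
The coefficients here are positive. Hence $\langle\nu,\delta\rangle=0$ whenever
all the shortest walks in some $\mathcal W(S)$ have the same vector $\nu$. By
Lemma~\ref{Span} this implies $\delta=0$, a contradiction.

Thus $t=\tilde t$ for large $\tau$. The identity (\ref{edgeinv}) follows from
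(\ref{weights}) by analytic continuation.
\end{proof}

\subsection{Proof of Theorems~\ref{Th1} and \ref{Th2}}

\begin{proof}[Proof of Theorem~\ref{Th1}]
By (\ref{M}), (ii) implies (i). Assume (i).

Attach to each vertex of $B$ a new loop of length $1$, with zero potential and
with its own variable $z_e$. This adds the same diagonal matrix to $m^B_{q,z}$
and to $m^B_{\tilde q,z}$, and the same function to $d_b$ and $\tilde d_b$,
$b\in B$. It does not affect $(L)$. We may therefore assume that all degrees are
at least three.

Fix $b\in B$. For large $\tau$, formula (\ref{factor}) gives
\begin{equation}\label{Gbb}
\frac{P_{V\setminus\{b\}}(t,z)}{d_b\,P(t,z)}
=\frac{P_{V\setminus\{b\}}(\tilde t,z)}{\tilde d_b\,P(\tilde t,z)}
\end{equation}
on $\T^E$, and hence as an identity between rational functions of $z$. Both
fractions are in lowest terms by Lemma~\ref{Coprime}. So $P(t,z)/P(\tilde t,z)$
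is a multiple of a monomial in $z$. It is invariant under $z\mapsto1/z$, and
therefore constant. Proposition~\ref{Weights} now gives $t=\tilde t$ and
(\ref{edgeinv}). Then (\ref{Gbb}) shows that $d_b=\tilde d_b$.

Let an edge $e$ join $v$ to $v'$, and suppose that $d_v=\tilde d_v$. By
(\ref{edgeinv}) we have $s_e^2d_{v'}=\tilde s_e^2\tilde d_{v'}$. Thus $d_{v'}$
and $\tilde d_{v'}$ have the same sign almost everywhere on $\R$, and they
coincide by Lemma~\ref{Unique}(ii). As $\Gamma$ is connected, $d_v=\tilde d_v$
for all $v$. Finally, (\ref{edgeinv}) gives $s_e^2=\tilde s_e^2$, and
Lemma~\ref{Edge}(ii) fixes the sign.
\end{proof}

In view of Theorem~\ref{Th1}, Theorem~\ref{Th2} is a consequence of the following
statement, which holds on every graph.

\begin{proposition}\label{Split}
The functions $s_e$, $e\in E$, and $d_v$, $v\in V$, determine $q$ if and only if
every cycle that is resonant at a point is balanced at that point.
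\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $\tilde q$ have the same functions $s_e$ and $d_v$. Fix
$\mu\in\R$, and let $E_\mu$ be the set of edges with $s_e(\mu)=0$. All cycles in
$E_\mu$ are balanced at $\mu$. So there is a function $p:V\to\R$ such that
$2\kappa_e(\mu)=p(e^-)-p(e^+)$ for $e\in E_\mu$. By Lemma~\ref{Edge}(i),
\begin{align*}
-\sum_{v}\e^{p(v)}\res_\mu\tilde d_v
&=\sum_{e\in E_\mu}
\frac{\e^{p(e^-)-\tilde\kappa_e(\mu)}+\e^{p(e^+)+\tilde\kappa_e(\mu)}}
{|\dot s_e(\mu)|}\\
&=\sum_{e\in E_\mu}\frac{2\e^{(p(e^-)+p(e^+))/2}}{|\dot s_e(\mu)|}
\cosh\bigl(\tilde\kappa_e(\mu)-\kappa_e(\mu)\bigr).
\end{align*}
The same formula for $q$ has the same left-hand side, and each hyperbolic cosine
in it equals $1$. Hence $\tilde\kappa_e(\mu)=\kappa_e(\mu)$ for all $e\in E_\mu$.
Thus all the norming constants of $q$ and $\tilde q$ agree, and $\tilde q=q$ by
Lemma~\ref{Edge}(iii).

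\emph{Necessity.} Let a cycle with consecutive edges $e_j$, $j\in\Z/n\Z$, be
resonant but not balanced at $\mu$. Denote by $a_j$ and $b_j$ the two norming
constants $\alpha^\pm_{e_j}(\mu)$, taken at the ends where the cycle enters and
leaves $e_j$ respectively. Then $\prod a_j\ne\prod b_j$. Reversing the cycle if
necessary, we may assume that $\prod a_j<\prod b_j$. In this case the recursion
$$
b_j\eta_{j+1}=a_j\eta_j+1
$$
has a positive $n$-periodic solution. Put
$$
\tilde a_j:=a_j+\frac1{\eta_j}=\frac{b_j\eta_{j+1}}{\eta_j},\qquad
\tilde b_j:=b_j-\frac1{\eta_{j+1}}=\frac{a_j\eta_j}{\eta_{j+1}} .
$$
These numbers are positive, $\tilde a_j\ne a_j$, and
\begin{equation}\label{flip}
\tilde a_j\tilde b_j=a_jb_j,\qquad \tilde b_j+\tilde a_{j+1}=b_j+a_{j+1}.
\end{equation}

By Lemma~\ref{Edge}(iv) we can change the potential on each $e_j$ so that
$\alpha^-_{e_j}(\mu)$ takes its new value, while the zeros of $s_{e_j}$ and the
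other constants $\alpha^-_{e_j}$ are kept. We leave the remaining edges unchanged
and obtain a potential $\tilde q\ne q$. Lemma~\ref{Unique}(i) gives
$\tilde s_e=s_e$ for all $e$. Since $\alpha^-\alpha^+=\dot s^{-2}$, the first
identity in (\ref{flip}) shows that the norming constants of $e_j$ at $\mu$ are
now $\tilde a_j$ and $\tilde b_j$. All other norming constants are unchanged.

By the second identity in (\ref{flip}), the Herglotz functions $d_v$ and
$\tilde d_v$ have the same poles and residues. So their difference is a linear
function. It tends to zero along the ray by Lemma~\ref{Edge}(ii), and hence
$\tilde d_v=d_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
For a symmetric potential $c_e^-=c_e^+$, so all the numbers $\kappa_e(\mu)$
vanish. If there are no loops and no two functions $s_e$ have a common zero,
then there are no resonant cycles. It remains to apply Lemma~\ref{Generic}.
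\end{proof}

\subsection{Proof of Theorem~\ref{Th3}}

The first assertion is contained in Lemma~\ref{Generic}. Let the spectra
coincide. By Lemma~\ref{Edge}(ii), (\ref{factor}) and Lemma~\ref{Unique}(i), we
have $\Phi_z=\tilde\Phi_z$ for $z\in\{\pm1\}^E$. Hence
Proposition~\ref{Weights} applies. It gives (\ref{edgeinv}), and by
(\ref{factor}) it also gives $\Pi=\tilde\Pi$. In terms of the functions
$g_v:=\tilde d_v/d_v$ these identities read
\begin{equation}\label{gauge}
g_{e^-}g_{e^+}=\Bigl(\frac{s_e}{\tilde s_e}\Bigr)^2,\qquad
\prod_vg_v=\prod_e\frac{s_e}{\tilde s_e},\qquad\text{whence}\qquad
\prod_vg_v^{\deg v-2}=1 .
\end{equation}
In particular, all the functions $g_v$ have the same sign almost everywhere on
$\R$.

Suppose that this sign is always positive. Then $d_v=\tilde d_v$ by
Lemma~\ref{Unique}(ii), and so $s_e=\tilde s_e$. By $(N_1)$ there are no resonant
cycles, and Proposition~\ref{Split} gives $\tilde q=q$. It remains to show that
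the sign cannot be negative. Assume the contrary, and let $(\mu_0,\mu_1)$ be a
maximal open interval on which $g_v<0$ almost everywhere.

\emph{Step 1. The functions $d_v$ and $\tilde d_v$ have no zeros or poles in
$(\mu_0,\mu_1)$.} They have opposite signs there, so a pole of one of them is a
zero of the other, and conversely. If $s_e$ vanished at a point of the interval,
then both $g_{e^-}$ and $g_{e^+}$ would have a double zero at that point. This
contradicts the first identity in (\ref{gauge}), because the zeros of $s_e$ are
simple. In the same way $\tilde s_e$ cannot vanish, and the claim follows.

Consequently the interval is bounded, by Lemma~\ref{Edge}(i). In the
Schr\"odinger case we also use that $g_v\to1$ as $\lambda\to-\infty$.

\emph{Step 2. The endpoints.} Let $V_+$ be the set of vertices for which
$d_v>0>\tilde d_v$ on the interval, and let $V_-:=V\setminus V_+$. Every $g_v$
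changes sign at $\mu_0$ and at $\mu_1$. So at each of these points exactly one of
$d_v$ and $\tilde d_v$ has a zero or a pole. The signs inside the interval leave
the following possibilities:
$$
\begin{array}{c|c|c}
&\text{at }\mu_0&\text{at }\mu_1\\ \hline
v\in V_+&d_v=0\text{ or }\tilde d_v=\infty,\ \ \ord g_v=-1
&d_v=\infty\text{ or }\tilde d_v=0,\ \ \ord g_v=1\\
v\in V_-&d_v=\infty\text{ or }\tilde d_v=0,\ \ \ord g_v=1
&d_v=0\text{ or }\tilde d_v=\infty,\ \ \ord g_v=-1
\end{array}
$$
Since all degrees exceed two, the last identity in (\ref{gauge}) shows that both
$V_+$ and $V_-$ are non-empty.

Call an edge \emph{inner} if both its ends lie in $V_+$ or both lie in $V_-$.
Call a vertex \emph{isolated} if no inner edge is incident to it. By the table
and the first identity in (\ref{gauge}), an inner edge $e$ of $V_+$ satisfies
$s_e(\mu_1)=0$ and $\tilde s_e(\mu_0)=0$. An inner edge of $V_-$ satisfies
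$s_e(\mu_0)=0$.

If $\tilde s_e(\mu_0)=0$, then $\tilde d_{e^-}$ and $\tilde d_{e^+}$ have poles
at $\mu_0$, so $e$ is an inner edge of $V_+$. Hence for an isolated vertex
$v\in V_+$ the function $\tilde d_v$ has no pole at $\mu_0$, and the table gives
$d_v(\mu_0)=0$. In the same way $d_v(\mu_1)=0$ for an isolated vertex $v\in V_-$.
Condition $(N_1)$ at $\mu_0$ and at $\mu_1$ now yields
\begin{gather*}
\#\{\text{inner edges of }V_-\}+\#\{\text{isolated vertices of }V_+\}\le1,\\
\#\{\text{inner edges of }V_+\}+\#\{\text{isolated vertices of }V_-\}\le1 .
\end{gather*}

\emph{Step 3. Conclusion.} If there are no inner edges, then all vertices are
isolated and $|V|=2$, which is excluded. If one of the two sets has an inner
edge, then the other has no isolated vertex, and so it has an inner edge too. In
that case $V_+$ consists of the ends of a single inner edge $e$, and $V_-$
consists of the ends of a single inner edge $e'$.

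We have $s_{e'}(\mu_0)=0$, and $\tilde s_e$ is the only one of the functions
$\tilde s$ that vanishes at $\mu_0$. Therefore, by (\ref{edgeinv}),
$$
(s_e^2d_{e^-}d_{e^+})(\mu_0)=(\tilde s_e^2\tilde d_{e^-}\tilde d_{e^+})(\mu_0)
=\tilde c_e^-(\mu_0)\,\tilde c_e^+(\mu_0)=1 .
$$
This contradicts $(N_2)$, and the theorem is proved.\qed

\subsection{Proof of Theorems~\ref{Th4} and \ref{Th5}}

\begin{proof}[Proof of Theorem~\ref{Th4}]
Let $z$ and $\tilde z$ correspond to each other, and let the index $1$ denote
the absence of a field. The functions $\Phi_z\tilde\Phi_1$ and
$\tilde\Phi_{\tilde z}\Phi_1$ have the same zeros, and by (\ref{factor}) their
quotient tends to $1$ along the ray. So they coincide, and
$P(t,z)/\tilde P(\tilde t,\tilde z)$ does not depend on $z$.

Compare the Fourier coefficients in (\ref{log}) and apply Lemma~\ref{Limit}. We
find that for $h\ne0$ the minimal length $L(h)$ of a closed walk in the class $h$
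equals $\tilde L(\iota h)$. By Euler's theorem,
$$
\sum_el_e|h_e|\le L(h)\le\sum_el_e|h_e|+2\sum_el_e .
$$
Replacing $h$ by $nh$ and letting $n\to\infty$, we obtain
\begin{equation}\label{norm}
\sum_{e\in E}l_e|h_e|=\sum_{e\in\tilde E}\tilde l_e|(\iota h)_e| .
\end{equation}This identity extends to $H_1(\Gamma;\R)$ by homogeneity and continuity.

The functional $h\mapsto h_e$ is zero if $e$ is a bridge, and otherwise it takes
the value $1$ on some cycle. Two non-zero functionals of this kind have the same
kernel exactly when the edges are in series, and then they agree up to sign. The
graph $\Gamma$ has no bridges, and its series classes are single edges. Compare
the hyperplanes on which the two sides of (\ref{norm}) are not smooth, and the
jumps of the derivatives across them. This gives a bijection between the edges of
$\Gamma$ and the series classes of $\tilde\Gamma$. It preserves the total lengths
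and, up to sign, the functionals.

Let $\Gamma'$ be obtained from $\tilde\Gamma$ by contracting the bridges and all
edges but one of each series class. The contracted edges form a forest, so the
homology is unchanged. Cycles are the minimal supports of non-zero homology
classes. Hence our bijection maps the cycles of $\Gamma$ exactly onto those of
$\Gamma'$. Whitney's theorem \cite{Wh} states that such a bijection, from a
simple $3$-connected graph to a graph without isolated vertices, is induced by an
isomorphism. Thus $\Gamma'$ is simple and $3$-connected.

We claim that no edge was contracted. Otherwise $\tilde\Gamma$ consists of two
connected parts that are joined either by a bridge or by two edges in series. In
the second case we choose these edges so that exactly one of them survives in
$\Gamma'$. Each part contains a cycle, since the degrees are at least three. So
the images of the parts in $\Gamma'$ have at least three vertices each. These
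images share one vertex and are joined by at most one further edge. Removal of
the common vertex and of one end of that edge disconnects $\Gamma'$, which is
impossible.

We may therefore identify $\tilde\Gamma$ with $\Gamma$ as a metric graph, and
then $(\iota h)_e=\varepsilon_eh_e$ with $\varepsilon_e=\pm1$. A homology class
supported on a cycle is a multiple of that cycle, so $\varepsilon_e$ is constant
along each cycle. Any two edges lie on a common cycle, and hence
$\iota=\pm\mathrm{id}$. Thus the periodic and antiperiodic spectra coincide, and
Theorem~\ref{Th3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th5}]
We use a dimension count of the kind employed in \cite{Son}. Let $R(p,z)$ be a
vector of Laurent polynomials in $z$ that depends polynomially on $p\in\C^n$, and
let $N:=n+1$. Consider the set of points $(p,z^1,\dots,z^N)$ such that
$R(p,\cdot)\not\equiv0$ and $R(p,z^j)=0$ for all $j$. It is constructible, and
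its dimension is at most $n+N(|E|-1)<N|E|$. So its projection to the variables
$(z^1,\dots,z^N)$ lies in a proper algebraic subset, and it meets $(\T^E)^N$ in a
null set. Outside that null set, the equalities $R(p,z^j)=0$ imply
$R(p,\cdot)\equiv0$ for every $p$.

For Theorems~\ref{Th1} and \ref{Th2} we take
$p=(d_v,s_e^{-1},\tilde d_v,\tilde s_e^{-1})$, and we let $R$ be the $B\times B$
block of $\det\tilde M_z\,\adj M_z-\det M_z\,\adj\tilde M_z$. For
Theorem~\ref{Th3} we take $p=(\Pi,t,\tilde\Pi,\tilde t)$ and
$R=\Pi P(t,z)-\tilde\Pi P(\tilde t,z)$, and we use Lemma~\ref{Unique}(i) at the
points $z^j$. In both cases the data for all $z$ coincide on the far part of the
ray, and hence for all $\lambda$.
\end{proof}

\appendix

\section{Shortest closed walks}\label{AppWalks}

For $\delta\in\C^E$ and $S\subset E$ we write $\delta(S):=\sum_{e\in S}\delta_e$.
Even sets and the families $\mathcal W(S)$ were defined in the proof of
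Proposition~\ref{Weights}. Recall that a non-zero vector $\nu\in\Z_+^E$ belongs
to a closed walk exactly when its support is connected and all degrees, counted
with the multiplicities $\nu_e$, are even.

\begin{lemma}\label{Span}
Assume $(L)$, and let all degrees be at least three. Suppose that
$\langle\nu,\delta\rangle=0$ whenever all the shortest walks in some
$\mathcal W(S)$ have the same vector $\nu$. Then $\delta=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Even sets.} If $C$ is a cycle, then the shortest walks in
$\mathcal W(C)$ traverse each edge of $C$ once and use no other edge. So
$\delta(C)=0$. Every even set is a disjoint union of cycles, and hence
$\delta(S)=0$ for all even $S$.

\emph{Step 2. Bridges.} Call a vertex \emph{marked} if it lies on a cycle. Let
$R$ be a path of bridges between two marked vertices, and choose cycles $C$ and
$C'$ through its ends. A walk in $\mathcal W(C\cup C')$ crosses every edge of $R$
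at least twice. So the shortest ones have $\nu=1_C+1_{C'}+2\cdot1_R$, and
$\delta(R)=0$.

All edges at an unmarked vertex are bridges, and there are at least three of
them. Hence every bridge can be continued, in either direction, to a path of
bridges that ends at a marked vertex. Let $R_1$ be a path of bridges from an
unmarked vertex $v$ to a marked one. There are two more such paths $R_2$ and
$R_3$ that leave $v$ along two other edges. Then $\delta(R_i)+\delta(R_j)=0$ for
$i\ne j$, and so $\delta(R_1)=0$.

Thus $\delta$ sums to zero over every path of bridges that ends at a marked
vertex. Comparing such a path with the path obtained by deleting its first edge,
we see that $\delta$ vanishes on every bridge.

\emph{Step 3. The sum over a series class.} Let $K=\{e_1,\dots,e_k\}$ be a series
class. The edges $e_2,\dots,e_k$ are exactly the bridges of
$\Gamma\setminus\{e_1\}$ that separate the ends of $e_1$. Therefore
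$\Gamma\setminus K$ has $k$ components $X_i$, $i\in\Z/k\Z$. After renumbering,
$e_i$ joins a vertex $b_i\in X_i$ to a vertex $a_{i+1}\in X_{i+1}$, and no edge
of $X_i$ separates $a_i$ from $b_i$ in $X_i$.

By Menger's theorem there are edge-disjoint paths $Q_i$ and $Q_i'$ from $a_i$ to
$b_i$ in $X_i$; they are empty if $a_i=b_i$. The three sets
$$
K\cup\bigcup_iQ_i,\qquad K\cup\bigcup_iQ_i',\qquad\bigcup_i(Q_i\cup Q_i')
$$
are even. Adding the sums of $\delta$ over the first two and subtracting the sum
over the third, we get $\delta(K)=0$. This settles the case $k=1$.

\emph{Step 4. The edges of a series class with $k\ge2$.} In each $X_i$ we choose
a non-empty connected even set $S_i$ and a path of bridges $R_i$, possibly empty,
as follows.
\begin{itemize}
\item If $a_i\ne b_i$, then $S_i:=Q_i\cup Q_i'$ and $R_i:=\emptyset$.
\item If $a_i=b_i$ lies on a cycle of $X_i$, then $S_i$ is that cycle and
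$R_i:=\emptyset$.
\item Otherwise $a_i=b_i$ is incident to an edge of $X_i$, because its degree is
at least three, and this edge is a bridge of $\Gamma$. We continue it to a path of
bridges $R_i$ that ends at a marked vertex, and we let $S_i$ be a cycle through
that vertex.
\end{itemize}
In all cases $S_i\cup R_i$ is connected and contains $a_i$ and $b_i$.

Fix a longest edge of $K$, and let $e_i$ be any other edge of $K$. Then
\begin{equation}\label{short}
l_{e_i}<\sum_{j\ne i}l_{e_j}.
\end{equation}
This is clear for $k\ge3$, and for $k=2$ it follows from $(L)$. A walk in
$\mathcal W(S_i\cup S_{i+1})$ traverses $S_i$ and $S_{i+1}$, and it traverses
$R_i$ and $R_{i+1}$ at least twice. It also connects $X_i$ with $X_{i+1}$. So it
traverses either $e_i$ or each of the other edges of $K$ at least twice. By
(\ref{short}) all the shortest such walks have
$$
\nu=1_{S_i}+1_{S_{i+1}}+2\bigl(1_{R_i}+1_{R_{i+1}}+1_{\{e_i\}}\bigr).
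$$
Steps 1 and 2 now give $\delta_{e_i}=0$. By Step 3, $\delta$ vanishes on the
remaining edge of $K$ as well.
\end{proof}

\end{document}
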